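\documentclass[a4paper]{amsart}
\usepackage{amssymb, enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prp}[lma]{Proposition}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\theoremstyle{definition}
\newtheorem{dfn}[lma]{Definition}
\theoremstyle{remark}
\newtheorem{qst}[lma]{Question}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\Cpct}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ca}{$C^*$-algebra}

\title{Rokhlin flows on tensor products of simple C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
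\subjclass[2020]{Primary 46L55; Secondary 46L35, 46L40.}

\begin{document}

\begin{abstract}
We show that the tensor product of two flows on unital, separable, simple, nuclear \ca{s} has the Rokhlin property if one of the flows has no equilibrium states and the other one is profound. No regularity is assumed of either factor.

In particular, the tensor square of a profound flow is a Rokhlin flow on a Kirchberg algebra if and only if its crossed product is purely infinite and simple. This is a partial solution to a problem of Kishimoto.
\end{abstract}

\maketitle

\section{Introduction}

The Rokhlin property is the hypothesis under which flows on \ca{s} have been classified. Following Kishimoto \cite{Kis96}, a flow $\alpha$ on a unital, separable \ca{} has the \emph{Rokhlin property} if for every $p\in\RR$ there is a central sequence of unitaries $(u_n)_n$ such that
\begin{equation}\label{eq:eigen}
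\lim_{n}\ \max_{|t|\leq 1}\|\alpha_t(u_n)-e^{ipt}u_n\|=0.
\end{equation}
Szab\'o \cite{Sza21} proved that a Kirchberg algebra carries exactly one such flow up to cocycle conjugacy; see also \cite{GabSza24}.

It is much less clear how to recognize these flows. The crossed product of a unital Kirchberg algebra by a Rokhlin flow is purely infinite and simple \cite{Kis96}. The converse problem asks whether every sufficiently outer flow with such a crossed product has the Rokhlin property. It goes back to Kishimoto \cite{Kis02,Kis03}; see also the questions at the end of \cite{Sza21}. Positive answers are known for classes of quasi-free flows on Cuntz algebras \cite{Kis02,BKR07}. They are also known, under the UCT, if the dual flow is assumed to have the Rokhlin property, or if each $\alpha_t$ is assumed to be approximately implemented by almost invariant unitaries; see \cite[Theorem~2.1]{BKR07}. Houdayer and Marrakchi \cite{HouMar26} recently solved the analogous problem for the hyperfinite II$_1$ factor.

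In this paper we treat flows that split as tensor products. We use Kishimoto's strong form of outerness, which comes from his work on covariant irreducible representations \cite{Kis87}: a flow on a unital, separable, simple \ca{} is \emph{profound} if for every $p\in\RR$ there is a central sequence of elements of norm one satisfying~\eqref{eq:eigen}. These elements may have arbitrarily small support. Thus, unlike Rokhlin flows, profound flows exist on UHF-algebras and can have KMS states. By an \emph{equilibrium state} we mean a ground state, a ceiling state, or a KMS state at a real inverse temperature. At inverse temperature zero, this means an invariant tracial state.

\begin{thmIntro}[see \ref{prp:Main}]\label{thmA}
Let $\alpha$ and $\beta$ be flows on unital, separable, simple, nuclear \ca{s} $A$ and $D$. Assume that $\alpha$ has no equilibrium states and that $\beta$ is profound. Then $A\otimes D$ is a Kirchberg algebra and $\alpha\otimes\beta$ has the Rokhlin property.
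\end{thmIntro}

The assumption on $\alpha$ holds whenever $A\rtimes_\alpha\RR$ is purely infinite and simple. Neither the algebras nor the flows are required to be $\calZ$-stable. Theorem~\ref{thmA} is a dynamical version of Kirchberg's theorem that the tensor product of a stably infinite simple \ca{} and a nonelementary simple \ca{} is purely infinite \cite[Theorem~4.1.10]{Ror02}. For tensor squares it gives a characterization.

\begin{thmIntro}[see \ref{prp:Square}]
Let $\alpha$ be a profound flow on a unital, separable, simple, nuclear \ca{} $A$. Then the following are equivalent:
\begin{enumerate}[{\rm (1)}]
\item $A\otimes A$ is a Kirchberg algebra and $\alpha\otimes\alpha$ has the Rokhlin property.
\item $(A\otimes A)\rtimes_{\alpha\otimes\alpha}\RR$ is purely infinite and simple.
\item $\alpha$ has no equilibrium states.
\end{enumerate}
\end{thmIntro}

These results do not settle Kishimoto's problem in full. We need a tensor decomposition, and we assume that one factor is profound and not just pointwise outer; see Question~\ref{qst:General}.

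Kirchberg's argument combines a cone over a matrix algebra in one factor with many orthogonal isometries in the other. The number of isometries that is needed becomes known only after the cone is chosen. For a flow, this leads to a circularity: the usual families of $n$ isometries, given by words in two of them, move at speed about $\log n$, and the cone that compensates for this motion depends on the speed. Our main tool removes the dependence on $n$.

\begin{thmIntro}[see \ref{prp:Uniform}]\label{thmC}
Let $\alpha$ be a flow without equilibrium states on a unital, separable, nuclear, properly infinite \ca{} $A$. Then there is a constant $W$ with the following property. For all $n\geq 1$ and $p_1,\ldots,p_n\in\RR$ there are isometries $s_1,\ldots,s_n\in A$ with orthogonal ranges such that, in the norm of $M_{1,n}(A)$,
\[
\big\|\big(\alpha_t(s_j)-e^{ip_jt}s_j\big)_{j=1}^n\big\|\leq W|t| \qquad (t\in\RR).
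\]
\end{thmIntro}

Section~\ref{sec:Lists} contains the basic constructions. In Section~\ref{sec:Uniform} we prove Theorem~\ref{thmC} by showing that any bound $r$ on the speed can be improved to a bound of order $\log r$. Section~\ref{sec:Profound} provides the cones, and Section~\ref{sec:Main} puts the two factors together.

\section{Matrices with prescribed frequencies}
\label{sec:Lists}

In this section, we fix notation and describe two operations on matrices over a \ca. One makes them almost invariant, and the other makes them almost central. In both cases the estimates do not depend on the size of the matrix.

Let $\alpha$ be a flow, that is, a point-norm continuous action of $\RR$, on a unital \ca{} $A$. We write $\delta$ for its generator, and we call a matrix over $A$ \emph{smooth} if its entries lie in the domain of $\delta$. By holomorphic functional calculus, projections and isometries can be approximated by smooth ones. For $a\in A$ and a matrix $x$, the products $ax$ and $xa$ are taken entrywise.

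A \emph{list} is a finite, nonempty tuple $\mu$ of real numbers, which we identify with a diagonal matrix. We write $|\mu|$ for its length, $0_m$ for the list of $m$ zeros, $\mu\oplus\nu$ for concatenation, and $\mu\boxplus\nu$ for the list $(\mu_i+\nu_j)_{i,j}$. The notation $x\colon\mu\to\nu$ means that $x\in M_{|\nu|,|\mu|}(A)$, and that we use the twisted flow and its derivative
\[
\alpha_t[x]:=e^{it\nu}\alpha_t(x)e^{-it\mu},\qquad \dot x:=\delta(x)+i\nu x-ix\mu.
\]
The Leibniz rule holds for composable smooth matrices.

\begin{dfn}
We write $\mu\preceq_r\nu$ if there is a smooth isometry $x\colon\mu\to\nu$ with $\|\dot x\|\leq r$.
\end{dfn}

If $\lambda\preceq_r\mu\preceq_s\nu$, then $\lambda\preceq_{r+s}\nu$. If $\mu\preceq_r\nu$ and $\mu'\preceq_r\nu'$, then $\mu\oplus\mu'\preceq_r\nu\oplus\nu'$. A sublist $\mu$ of $\nu$ satisfies $\mu\preceq_0\nu$.

\begin{lma}\label{prp:Normalize}
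Let $y\colon\mu\to\nu$ be a smooth contraction with $y^*y\geq\kappa>0$. Then $\mu\preceq_r\nu$ for $r=2\kappa^{-3/2}\|\dot y\|$.
\end{lma}
\begin{proof}
Set $h:=y^*y$, so that $\|\dot h\|\leq 2\|\dot y\|$. Expanding $h^{-1/2}$ in powers of $1-h$ shows that it is smooth, with derivative of norm at most $\frac12\kappa^{-3/2}\|\dot h\|$. The isometry $yh^{-1/2}$ is as required.
\end{proof}

The next construction is a truncated form of Fell's absorption principle. Given $T>0$ and $N\geq1$, set $g(t):=\sqrt{2/T}\sin(\pi t/T)$ and $\lambda_{T,N}:=(-2\pi k/T)_{|k|\leq N}$. For $x\colon\mu\to\nu$, let
\[
\calF_{T,N}(x)\colon\mu\to\lambda_{T,N}\boxplus\nu
\]
be the block column with blocks $T^{-1/2}\int_0^T e^{-2\pi ikt/T}g(t)\alpha_t[x]\,dt$, for $|k|\leq N$.

\begin{lma}\label{prp:Fourier}
Let $x\colon\mu\to\nu$ be a smooth contraction. Then $y:=\calF_{T,N}(x)$ is a smooth contraction, and the following hold:
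\begin{enumerate}[{\rm (1)}]
\item $\|\dot y\|\leq\pi/T$.
\item $\|1-y^*y\|\leq\|1-x^*x\|+\big(\frac{\pi+T\|\dot x\|}{2\pi N}\big)^2$.
\item $\|ay-yb\|\leq\max_{0\leq t\leq T}\|\alpha_{-t}(a)x-x\alpha_{-t}(b)\|$ for all $a,b\in A$.
\end{enumerate}
\end{lma}
\begin{proof}
For a continuous matrix-valued function $Y$ on $[0,T]$, we consider the coefficients $Y_k:=T^{-1/2}\int_0^Te^{-2\pi ikt/T}Y(t)\,dt$. Parseval's identity for Hilbert modules gives $\sum_{k\in\ZZ}Y_k^*Y_k=\int_0^TY^*Y$. Note that $\|g\|_2=1$ and $\|g'\|_2=\pi/T$.

Set $X(t):=g(t)\alpha_t[x]$. The blocks of $y$ are the $X_k$, so $y$ is a contraction. Applying Parseval's identity to $aX-Xb$ gives~(3).

Since $X$ vanishes at both endpoints, we have $(X')_k=(2\pi ik/T)X_k$. Set $Z(t):=g'(t)\alpha_t[x]$. Then $g(t)\alpha_t[\dot x]=X'(t)-Z(t)$, so $X_k\colon\mu\to\nu$ has derivative $(2\pi ik/T)X_k-Z_k$. The first term is cancelled by the $k$-th entry of $\lambda_{T,N}$. Hence $\dot y=-(Z_k)_{|k|\leq N}$, which gives~(1).

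Finally, $\int_0^TX^*X$ is within $\|1-x^*x\|$ of the identity, and
\[
\sum_{|k|>N}X_k^*X_k
\leq\Big(\frac{T}{2\pi N}\Big)^2\int_0^T(X')^*X'
\leq\Big(\frac{T}{2\pi N}\Big)^2\Big(\frac\pi T+\|\dot x\|\Big)^2.
\]
This proves~(2).
\end{proof}

If $A$ is simple, then for every positive contraction $h\in A$ and $\eta\in(0,1)$ we have:
\begin{equation}\label{eq:Column}
\|h\|>1-\eta\ \Longrightarrow\ \|(1-h)w\|<\eta\ \text{ for some smooth isometric column } w.
\end{equation}
Indeed, choose $\eta'<\eta$ with $h_0:=(h-1+\eta')_+\neq0$, write $1=\sum_jb_j^*h_0^2b_j$, and approximate the column $(h_0b_j)_j$.

The following is a variant of Kirchberg's construction of almost central isometries; compare \cite[Chapters~6 and~7]{Ror02}. We insert an arbitrary isometry $R$ into the construction, and observe that the estimates are uniform in $R$.

\begin{lma}\label{prp:Transport}
Assume that $A$ is separable, simple, nuclear and infinite-dimensional. Let $F\subseteq A$ be compact, let $\eps>0$, and let $m\geq1$. Then there exist $n\geq1$, a smooth isometry $v\in M_{n,1}(A)$, smooth elements $c_1,\ldots,c_{nm}\in A$, a positive element $e\in A$ of norm one, and $\eta>0$ with the following property.

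Let $w\in M_{l,1}(A)$ be an isometry with $\|(1-e)w\|<\eta$, and let $C_w\in M_{l,nm}(A)$ have $(j,i)$-entry $c_iw_j$. Then for every $k\geq 1$ and every isometry $R\in M_{m,k}(A)$,
\[
x:=C_w(1_n\otimes R)(v\otimes 1_k)\in M_{l,k}(A)
\]
is a contraction with $\|1-x^*x\|\leq\eps$ and $\|ax-xa\|\leq\eps$ for all $a\in F$.
\end{lma}
\begin{proof}
Set $F':=\{1\}\cup\{a,a^*,a^*a:a\in F\}$, and let $\gamma>0$. Every unital, completely positive map $M_r\to A$ has the form $b\mapsto v^*(b\otimes1_r)v$ for an isometry $v\in M_{r^2,1}(A)$. By nuclearity, we therefore find a unital, completely positive map $\varphi\colon A\to M_n$ and a smooth isometry $v\in M_{n,1}(A)$ with $\|v^*\varphi(a)v-a\|<\gamma$ for $a\in F'$.

Let $\omega$ be a pure state. Its GNS representation is faithful and contains no nonzero compact operators. By the matrix version of Glimm's lemma (see \cite[Section~1.7]{BroOza08}), there are smooth $c_1,\ldots,c_{nm}\in A$ with
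\[
\big\|\big(\omega(c_i^*ac_j)\big)_{i,j}-\varphi(a)\otimes1_m\big\|<\gamma\qquad(a\in F').
\]
By excision \cite{AAP86}, there is $e\in A_+$ of norm one with $\|e(b-\omega(b))e\|<\gamma/(nm)$ for all $b=c_i^*ac_j$ with $a\in F'$. If $\eta$ is small enough, then every $w$ as in the statement satisfies $\|w^*bw-\omega(b)\|<2\gamma/(nm)$ for these $b$. The elements $w^*bw$ are the entries of $C_w^*aC_w$, whence $\|C_w^*aC_w-\varphi(a)\otimes1_m\|<3\gamma$.

We have $(1_n\otimes R)^*(\varphi(a)\otimes1_m)(1_n\otimes R)=\varphi(a)\otimes1_k$. It follows that $\Theta(a):=x^*ax-a1_k$ has norm less than $4\gamma$ for $a\in F'$. Moreover,
\[
(ax-xa)^*(ax-xa)=\Theta(a^*a)-\Theta(a^*)a-a^*\Theta(a)+a^*\Theta(1)a.
\]
It remains to take $\gamma$ small and to multiply each $c_i$ by $(1+4\gamma)^{-1/2}$.
\end{proof}

\section{Flows without equilibrium states}
\label{sec:Uniform}

In this section, we prove the uniform bound of Theorem~\ref{thmC} and deduce a central version of it (Proposition~\ref{prp:CentralUniform}).

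Throughout, $\alpha$ is a flow without equilibrium states on a unital, separable, nuclear \ca{} $A$. Set $B:=A\rtimes_\alpha\RR$, with canonical unitaries $U_t=e^{itH}$ and dual flow $\theta$. Thus $\theta_p(U_t)=e^{ipt}U_t$, and $f(H)\in B$ for $f\in C_0(\RR)$. Traces are understood to be densely defined and lower semicontinuous.

We use two facts about an exact \ca{} $C$ with compact primitive ideal space; see \cite[Section~2]{Ror19}. First, if $C$ has no nonzero trace, then $C\otimes\Cpct$ contains a full, properly infinite projection. Second, the traces that take the value $1$ at a given full, positive element of the Pedersen ideal form a compact, convex set.

\begin{lma}\label{prp:Infinite}
The algebra $M_m(A)$ is properly infinite for some $m$. Moreover, $B\otimes\Cpct$ has an approximate unit of full, properly infinite projections.
\end{lma}
\begin{proof}
If $A$ had a tracial state, then it would have an invariant one. Hence $A\otimes\Cpct$ contains a full, properly infinite projection, which gives the first statement.

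We claim that the elements $f(H)$, for $f\in C_0((-L,L))$, generate $B$ as an ideal for some $L$. If not, then for every $L\in\NN$ there is a nonzero covariant representation in which the spectrum of $H$ misses $(-L,L)$. By symmetry, we may assume that it meets $[L,\infty)$ for infinitely many $L$. For such $L$, let $E$ be its least point in $[L,\infty)$, and let $\zeta_L$ be a unit vector with spectral support in $[E,E+1/L]$. If the Arveson spectrum of $a\in A$ is a compact subset of $(-\infty,0)$, then $a\zeta_L=0$ for large $L$. Thus every cluster point of the corresponding vector states is a ground state. This contradiction proves the claim.

Choose $f\in C_c(\RR,[0,1])$ with $f=1$ on $[-L,L]$. Then $f(H)$ lies in the Pedersen ideal and has norm one in every irreducible representation. In particular, it is full, and the primitive ideal space of $B$ is compact.

Suppose that $B$ has a nonzero trace. The dual flow acts on the traces normalized at $f(H)$, by composition followed by renormalization. By the Schauder--Tychonoff theorem, the fixed point sets of the maps $\theta_{1/n!}$ are nonempty. They are compact and decreasing, so they have a common point $\tau$. By continuity, there is $b\in\RR$ such that $\tau\circ\theta_p=e^{bp}\tau$ for all $p$. Such a trace is dual to a KMS state: the formula
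\[
\tau\big(g(H)^*ag(H)\big)=\varphi(a)\int_\RR|g(s)|^2e^{-bs}\,ds\qquad(a\in A,\ g\in C_c(\RR))
\]
defines a nonzero multiple $\varphi$ of a KMS state at inverse temperature $b$; see \cite{KisKum96}. This is again a contradiction.

Consequently, $B\otimes\Cpct$ contains a full, properly infinite projection $q$. By Brown's theorem \cite{Bro77}, we have $B\otimes\Cpct\cong q(B\otimes\Cpct)q\otimes\Cpct$, and the result follows.
\end{proof}

The next lemma produces isometric columns of large frequency. What matters is that their length grows only polynomially, while the error in the frequency stays bounded.

\begin{lma}\label{prp:Polynomial}
There is $C\in\NN$ such that $(n)\preceq_C0_{C(n^2+1)}$ for all $n\in\ZZ$.
\end{lma}
\begin{proof}
The case $n=0$ is trivial, and the case $n<0$ is symmetric to the case $n>0$. Let $n\geq1$. All constants below are independent of $n$.

Consider the Hilbert module $\calE:=L^2(\RR,A)$. The algebra $B$ acts on it nondegenerately, by $(a\xi)(s)=\alpha_{-s}(a)\xi(s)$ and $(U_t\xi)(s)=\xi(s-t)$. Define linear isometries by
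\[
(V_p\xi)(s):=e^{ips}\xi(s),\qquad(\rho_t\xi)(s):=\alpha_t(\xi(s+t)).
\]
The unitary $V_p$ implements $\theta_p$. The map $\rho_t$ commutes with $B$, and $\rho_tV_p=e^{ipt}V_p\rho_t$. Moreover, $U_t\rho_t$ is pointwise application of $\alpha_t$.

Let $\xi\in C_c^\infty(\RR)\subseteq\calE$ be a unit vector. By Lemma~\ref{prp:Infinite}, there are $k\geq1$ and a full, properly infinite projection $q\in M_k(B)$ with $\|(1-q)\xi\|<\frac12$, where $\xi$ is placed in the first coordinate of $\calE^k$. We may assume that $q$ is smooth for $\theta$. Every projection in $M_k(B)$ is subequivalent to $q$, so there is $v\in M_k(B)$ with $v^*v=\theta_1(q)$ and $vv^*\leq q$. By approximation and polar decomposition, we may assume that $v$ is smooth for $\theta$ as well. Then $vV_1$ has source projection $q$ and range in $q\calE^k$.

Choose a smooth, compactly supported probability density $\chi$ such that $c:=\int\chi(t)U_t\,dt$ satisfies $\|cq-q\|<\frac12$. Set
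\[
\xi_n:=c(vV_1)^n\xi.
\]
Since $qc^*cq\geq\frac14q$ and $\langle q\xi,q\xi\rangle\geq\frac34$, we have $\frac3{16}\leq\langle\xi_n,\xi_n\rangle\leq1$. There is a constant $C_0$ such that, for all $t,p\in\RR$,
\begin{align}
\|U_t\xi_n-\xi_n\|&\leq\|U_tc-c\|\leq C_0|t|,\label{eq:U}\\
\|\rho_t\xi_n-e^{int}\xi_n\|&\leq\|\rho_t\xi-\xi\|\leq C_0|t|,\label{eq:rho}\\
\|V_p\xi_n-\xi_n\|&\leq\|\theta_p(c)-c\|+n\|\theta_p(v)-v\|+\|V_p\xi-\xi\|\leq C_0n|p|.\label{eq:V}
\end{align}

Let $P_N$ be the projection of $L^2(\RR)$ onto the span of the first $N$ Hermite functions. Given a state $\varphi$ on $A$, let $\zeta$ be the image of $\xi_n$ in $L^2(\RR,H_\varphi^k)$. By \eqref{eq:U} and \eqref{eq:V}, we have $\|\zeta'\|^2+\|s\zeta\|^2\leq2C_0^2n^2$. The operator $-d^2/ds^2+s^2$ is at least $2N+1$ on the range of $1-P_N$. As $\varphi$ was arbitrary, we get
\[
\|(1-P_N)\xi_n\|^2\leq C_0^2n^2/N.
\]

Take $N:=\lceil16C_0^2n^2\rceil$, and let $y\colon(n)\to0_{kN}$ be the column of Hermite coefficients of $P_N\xi_n$. It is a contraction with $y^*y\geq\frac18$. By \eqref{eq:U} and \eqref{eq:rho}, we have $\|\alpha_t[y]-y\|\leq2C_0|t|$. For small $h>0$, the average $\tilde y:=h^{-1}\int_0^h\alpha_t[y]\,dt$ is therefore a smooth contraction with $\tilde y^*\tilde y\geq\frac1{16}$, whose derivative has norm at most $2C_0$. Now apply Lemma~\ref{prp:Normalize}.
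\end{proof}

Theorem~\ref{thmC} is the case $m=1$ of the following result.

\begin{thm}\label{prp:Uniform}
Let $m\geq1$ be such that $M_m(A)$ is properly infinite. Then there is $W\geq0$ such that $\mu\preceq_W0_m$ for every list $\mu$.
\end{thm}
\begin{proof}
There is $C_1$ with $0_{2m}\preceq_{C_1}0_m$. Taking direct sums and composing, we get
\begin{equation}\label{eq:Words}
0_K\preceq_{C_1\lceil\log_2K\rceil}0_m\qquad(K\geq1).
\end{equation}

\textbf{Claim:} \emph{There is a constant $C_2$ such that, for all $r\geq0$ and all lists $\mu$, the relation $\mu\preceq_r0_m$ implies $\mu\preceq_{C_2\log(r+2)}0_m$.}

Let $x\colon\mu\to0_m$ be a smooth isometry with $\|\dot x\|\leq r$. Set $N:=\lceil2r+1\rceil$ and $y:=\calF_{2\pi,N}(x)$. By Lemma~\ref{prp:Fourier}, we have $\|\dot y\|\leq\frac12$ and $y^*y\geq\frac34$. The list $\nu:=\lambda_{2\pi,N}\boxplus0_m$ consists of $m(2N+1)$ integers of modulus at most $N$. Lemmas~\ref{prp:Normalize} and~\ref{prp:Polynomial} give
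\[
\mu\preceq_2\nu\preceq_C0_K,\qquad\text{where } K:=m(2N+1)\,C(N^2+1).
\]
The number $K$ is bounded by a polynomial in $r$ that does not depend on $\mu$. The claim now follows from \eqref{eq:Words}.

Let $\mu$ be a list. The identity matrix shows that $\mu\preceq_{\max_j|\mu_j|}0_{|\mu|}$. By \eqref{eq:Words}, the number $r_0:=\inf\{r:\mu\preceq_r0_m\}$ is finite. The claim gives $r_0\leq C_2\log(r_0+2)$, which bounds $r_0$ in terms of $C_2$ alone.
\end{proof}

The order of the quantifiers is essential in the next statement: the list $\lambda$ is chosen before $\mu$.

\begin{prp}\label{prp:CentralUniform}
Assume in addition that $A$ is simple. Let $F\subseteq A$ be finite, and let $\eps>0$. Then there is a list $\lambda$ such that for every list $\mu$ there is a smooth contraction $y\colon\mu\to\lambda$ with
\[
\|1-y^*y\|\leq\eps,\qquad\|\dot y\|\leq\eps,\qquad\|ay-ya\|\leq\eps\quad(a\in F).
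\]
\end{prp}
\begin{proof}
Let $m$ and $W$ be given by Lemma~\ref{prp:Infinite} and Theorem~\ref{prp:Uniform}, and set $T:=\pi/\eps$. Since $A$ has no tracial state, it is infinite-dimensional. Apply Lemma~\ref{prp:Transport} to $\bigcup_{0\leq t\leq T}\alpha_{-t}(F)$, to $\eps/2$, and to $m$. Using \eqref{eq:Column}, fix a smooth isometry $w\in M_{l,1}(A)$ with $\|(1-e)w\|<\eta$.

Given $\mu$, choose a smooth isometry $R\colon\mu\to0_m$ with $\|\dot R\|\leq W$. The matrix $x$ from Lemma~\ref{prp:Transport} is a composition $\mu\to0_n\boxplus\mu\to0_{nm}\to0_l$. Hence
\[
\|\dot x\|\leq\|\delta(C_w)\|+\|C_w\|\big(W+\|\delta(v)\|\big),
\]
and this bound does not involve $\mu$. By Lemma~\ref{prp:Fourier}, there is $N$, independent of $\mu$, such that $y:=\calF_{T,N}(x)$ satisfies the three estimates. Set $\lambda:=\lambda_{T,N}\boxplus0_l$.
\end{proof}

\section{Central sequences of profound flows}
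\label{sec:Profound}

In this section, we show that a profound flow admits almost central cones over matrix algebras with prescribed frequencies (Proposition~\ref{prp:Cone}). We also record a source of profound flows.

Let $\beta$ be a flow on a unital, separable, simple, nuclear \ca{} $D$. Fix a free ultrafilter $\calU$ on $\NN$, and set $F(D):=D'\cap D_\calU$. For $p\in\RR$, let $E_p\subseteq F(D)$ consist of the classes of the sequences that satisfy \eqref{eq:eigen} for $\beta$, with the limit taken along $\calU$. Then $E_pE_q\subseteq E_{p+q}$ and $E_p^*=E_{-p}$, and $E_0$ is a \ca. The flow is profound exactly if $E_p\neq\{0\}$ for all $p$.

We use three standard facts; compare \cite[Section~1]{Kir06}.
\begin{enumerate}[{\rm (a)}]
\item Since $D$ is simple and nuclear, multiplication $D\otimes F(D)\to D_\calU$ is injective.
\item Let $u\in E_p$, and let $C\subseteq D_\calU$ be a separable sub-\ca. Then there is $\tilde u\in E_p\cap C'$ with $\|c\tilde u\|=\|c\|\|u\|$ for all $c\in C$, and with $\tilde u^2=0$ if $u^2=0$. This follows from~(a) by reindexing a representing sequence of $u$.
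\item Representing sequences of elements of $C^*(D\cup\bigcup_pE_p)$ are equicontinuous along~$\calU$. Thus an estimate for $\|\beta_t(x)-e^{ipt}x\|$ that holds for each $t\in[-1,1]$ passes to a representing sequence of such an element $x$, uniformly in $t$.
\end{enumerate}

\begin{lma}\label{prp:SquareZero}
If $\beta$ is profound, then every $E_p$ contains an element $u$ with $\|u\|=1$ and $u^2=0$.
\end{lma}
\begin{proof}
By~(b), it suffices to find such an element for one value of $p$. Suppose that there is none.

Let $u\in E_p$, and let $h\in E_0$ be self-adjoint. If $f,g$ are continuous functions with $fg=0$, then $f(h)ug(h)\in E_p$ has square zero, so it vanishes. It follows that $u$ commutes with $h$. In particular, $u$ and $u^*$ commute with $u^*u$ and $uu^*$. Hence $(u^*u)^2=(uu^*)(u^*u)=(uu^*)^2$, and $u$ is normal.

Central sequences in a matrix algebra are asymptotically scalar, so a profound flow can only exist if $D$ is infinite-dimensional, and hence not of type~I. Therefore $F(D)$ is noncommutative by \cite{AndKir16}, and it contains a square-zero element of norm one. Square-zero contractions lift to square-zero contractions. Given a finite set $G\subseteq D$ and $T>1$, we thus find $w\in D$ with $\|w\|=1$, $w^2=0$, and
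\[
\|b\beta_t(w)-\beta_t(w)b\|\leq1/T\qquad(b\in G,\ 0\leq t\leq T).
\]

Choose $u\in E_{2\pi/T}$ of norm one. It is normal, and its spectrum $\Sigma$ is invariant under rotations, so $\Sigma$ contains the unit circle. By~(a), we may identify $C^*(D,u)$ with $C(\Sigma,D)$, where the flow is given by $(\beta_sX)(\zeta)=\beta_s(X(e^{2\pi is/T}\zeta))$. Define $X\in C(\Sigma,D)$ by
\[
X(re^{-2\pi it/T}):=r\sin(\pi t/T)\beta_t(w)\qquad(r\geq 0,\ 0\leq t\leq T).
\]
Then $\|X\|=1$ and $X^2=0$, the element $X$ commutes with $G$ up to $1/T$, and $\|\beta_s(X)-X\|\leq2\pi|s|/T$. Let $T\to\infty$, and let $G$ exhaust a dense subset of $D$. By~(c) and a diagonal argument, we obtain a square-zero element of norm one in~$E_0$. This is a contradiction.
\end{proof}

\begin{prp}\label{prp:Cone}
Assume that $\beta$ is profound. Let $\lambda$ be a list, let $G\subseteq D$ be finite, and let $\eps>0$. Then there are a list $\nu$ and smooth contractions
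\[
d=(d_1,\ldots,d_{|\lambda|})\colon\lambda\to0_1,\qquad z\colon0_1\to\nu
\]
over $D$ such that the following have norm at most $\eps$, for all $b\in G$ and all $i,j$:
\[
\dot d,\qquad\dot z,\qquad bd-db,\qquad bz-zb,\qquad1-z^*z,\qquad(d_i^*d_j-\delta_{ij})z.
\]
\end{prp}
\begin{proof}
By Lemma~\ref{prp:SquareZero} and~(b), there are square-zero contractions $u_j\in E_{\lambda_j}$ that generate commuting \ca{s}, and such that $f:=\prod_ju_j^*u_j\in E_0$ has norm one. Set
\[
\bar d_j:=u_j\prod_{i\neq j}|u_i|\in E_{\lambda_j}.
\]
Since $|u_j|u_j=0$, we have $\bar d_i^*\bar d_j=\delta_{ij}f$. Represent $f$ by positive contractions $f_k$, and represent the row $\bar d$ by contractions $d^{(k)}\colon\lambda\to0_1$. After replacing $d^{(k)}$ by $\int_0^1\beta_t[d^{(k)}]\,dt$, these rows are smooth and their derivatives tend to zero. Here and below, limits are along $\calU$.

Set $T:=\pi/\eps$. Apply Lemma~\ref{prp:Transport} in $D$ to $\bigcup_{0\leq t\leq T}\beta_{-t}(G)$, to $\eps/2$, and to $m=1$. This gives $v$, $c_i$, $e$ and $\eta$. By~(a), we have $\|e+f_k\|\to2$. Applying \eqref{eq:Column} to $(e+f_k)/2$, we obtain smooth isometric columns $w_k$, of varying length, with
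\[
\|(1-e)w_k\|\to0,\qquad\|(1-f_k)w_k\|\to0.
\]
Set $x_k:=C_{w_k}v=\sum_ic_iw_kv_i$, regarded as a map between lists of zeros. For $\calU$-almost all $k$, it satisfies the conclusion of Lemma~\ref{prp:Transport} with $R=1$. Since $(f_k)_k$ is central, we have $\|(1-f_k)x_k\|\to0$. Using that $f\in E_0$ and $\bar d_i^*\bar d_j=\delta_{ij}f$, we deduce that
\[
\max_{0\leq t\leq T}\big\|\beta_{-t}\big(d_i^{(k)*}d_j^{(k)}-\delta_{ij}\big)x_k\big\|\to0.
\]
Choose first a suitable $k$, and then a large $N$. By Lemma~\ref{prp:Fourier}, the matrices $d:=d^{(k)}$ and $z:=\calF_{T,N}(x_k)$ have the required properties.
\end{proof}

Profoundness can be verified in a single tracial representation. The next result is not needed for the main theorem.

\begin{prp}
Assume that $D$ is infinite-dimensional and has a $\beta$-invariant tracial state $\tau$ such that $M:=\pi_\tau(D)''$ is a factor. If the induced flow on $M$ is outer and has full Connes spectrum, then $\beta$ is profound.
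\end{prp}
\begin{proof}
Since $M$ is the hyperfinite II$_1$ factor, the induced flow has the Rokhlin property by \cite[Theorem~A]{HouMar26}. Let $C$ be the algebra of bounded, norm-equicontinuous sequences in $D$, and let $J\subseteq C$ be the ideal of $\|\cdot\|_{2,\tau}$-null sequences. Fix $p\in\RR$. By Kaplansky's density theorem and averaging over $[0,1]$, there is a contraction $x\in C$ whose image in $C/J$ is a unitary that commutes with $D$ and satisfies $\beta_t(x)=e^{ipt}x$.

By \cite[Lemma~1.4]{Kas88}, the ideal $J$ has an approximate unit $(e_\iota)_\iota$ that asymptotically commutes with $D$ and is asymptotically invariant, uniformly on $[-1,1]$. The sequences $(1-e_\iota)x$ have norm one. In the supremum norm, they asymptotically commute with $D$ and asymptotically satisfy the eigenvalue equation, uniformly on $[-1,1]$. Choosing coordinates of norm at least $\frac12$ shows that $E_p\neq\{0\}$.
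\end{proof}

\section{The Rokhlin property of tensor products}
\label{sec:Main}

In this section, we combine the two factors. We use the result of Bratteli, Kishimoto and Robinson \cite{BKR07} that there is a sequence $(p_j)_{j\geq1}$ in $\RR$ for which the quasi-free flow on $\calO_\infty$, given by $s_j\mapsto e^{ip_jt}s_j$, has the Rokhlin property.

\begin{thm}\label{prp:Main}
Let $\alpha$ and $\beta$ be flows on unital, separable, simple, nuclear \ca{s} $A$ and $D$. Assume that $\alpha$ has no equilibrium states and that $\beta$ is profound. Then $A\otimes D$ is a Kirchberg algebra and $\alpha\otimes\beta$ has the Rokhlin property.
\end{thm}
\begin{proof}
We regard matrices over $A$ and over $D$ as matrices over $A\otimes D$. Let $F\subseteq A$ and $G\subseteq D$ be finite, let $\eps>0$, and let $\mu$ be a list. We make three choices, in this order.

First, let $\lambda$ be the list that Proposition~\ref{prp:CentralUniform} gives for $F$ and $\eps$. Second, let $\nu$, $d$ and $z$ be given by Proposition~\ref{prp:Cone} for $\lambda$, $G$ and $\eps/|\lambda|^2$. Third, let $y\colon\nu\boxplus\mu\to\lambda$ be a contraction over $A$ as in Proposition~\ref{prp:CentralUniform}. Set
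\[
S:=d\,y\,(z\otimes1_{|\mu|})\colon\mu\to0_1.
\]
The Leibniz rule gives $\|\dot S\|\leq3\eps$. Since $A$ and $D$ commute, we have $\|aS-Sa\|\leq\eps$ for $a\in F$, and $\|bS-Sb\|\leq2\eps$ for $b\in G$.

Let $y_j$ be the $j$-th row of $y$. Its entries commute with $D$, and therefore
\[
\big\|(d^*d-1)\,y\,(z\otimes1)\big\|
\leq\sum_{i,j}\big\|y_j\big((d_i^*d_j-\delta_{ij})z\otimes1\big)\big\|\leq\eps.
\]
Together with the estimates for $y^*y$ and $z^*z$, this yields $\|1-S^*S\|\leq3\eps$.

Now apply this with $\mu=(p_1,\ldots,p_n)$, with $\eps=1/n$, and with finite sets that increase to dense subsets of $A$ and $D$. For each $j$, the $j$-th entries of the resulting rows define an isometry in the subspace $E_{p_j}$ of $F(A\otimes D)$ associated with $\alpha\otimes\beta$. These isometries have orthogonal ranges. They therefore determine a unital $\ast$-homomorphism
\[
\Phi\colon\calO_\infty\to F(A\otimes D),
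\]
which is equivariant for the quasi-free flow. In particular, $A\otimes D$ is $\calO_\infty$-stable by \cite[Theorem~7.2.2]{Ror02}, so it is a Kirchberg algebra.

Finally, let $p\in\RR$ and $\eps>0$. Since the quasi-free flow has the Rokhlin property, there is a unitary $u\in\calO_\infty$ such that $\|(\alpha\otimes\beta)_t(\Phi(u))-e^{ipt}\Phi(u)\|\leq\eps$ for $|t|\leq1$. Lift $\Phi(u)$ to a sequence of unitaries. By fact~(c) in Section~\ref{sec:Profound}, a suitable term commutes up to $\eps$ with any given finite set and satisfies the same estimate with $2\eps$. Hence $\alpha\otimes\beta$ has the Rokhlin property.
\end{proof}

By \cite[Theorem~A]{Sza21}, it follows that the cocycle conjugacy class of $\alpha\otimes\beta$ depends only on the algebra $A\otimes D$.

\begin{cor}\label{prp:Square}
Let $\alpha$ be a profound flow on a unital, separable, simple, nuclear \ca{} $A$. Then the following are equivalent:
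\begin{enumerate}[{\rm (1)}]
\item $A\otimes A$ is a Kirchberg algebra and $\alpha\otimes\alpha$ has the Rokhlin property.
\item $(A\otimes A)\rtimes_{\alpha\otimes\alpha}\RR$ is purely infinite and simple.
\item $\alpha$ has no equilibrium states.
\end{enumerate}
\end{cor}
\begin{proof}
(1)$\Rightarrow$(2): This is due to Kishimoto \cite{Kis96}.

(2)$\Rightarrow$(3): If $\varphi$ is an equilibrium state for $\alpha$, then $\varphi\otimes\varphi$ is one for $\alpha\otimes\alpha$. A KMS state induces a nonzero trace on the crossed product. A ground or ceiling state gives a covariant representation with semibounded generator, and its integrated form is not faithful. Both are excluded by~(2).

(3)$\Rightarrow$(1): Apply Theorem~\ref{prp:Main} with $\beta=\alpha$.
\end{proof}

If $\alpha$ is profound and has no equilibrium states, then Propositions~\ref{prp:CentralUniform} and~\ref{prp:Cone} both apply to $\alpha$ itself. The tensor decomposition ensures that $d$ commutes with $y$, although $y$ is chosen after $d$. We do not know whether pure infiniteness of the algebra and of the crossed product can take its place.

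\begin{qst}\label{qst:General}
Let $\alpha$ be a profound, or merely pointwise outer, flow on a unital Kirchberg algebra whose crossed product is purely infinite and simple. Does $\alpha$ have the Rokhlin property?
\end{qst}

\end{document}
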